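\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\wh}{\widehat}

\title[Surface complements and Price twists by stabilization]{Trisecting surface complements and Price twists by stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Miller turned a bridge trisection of a surface $S\subset X^4$ into a relative trisection of its complement, and used this to trisect the Price twists along a projective plane. We give a simpler proof of both results. The relative trisection is the restriction of an ordinary stabilization of the trisection of $X$. Each Price twist is then a regluing by a symmetry of the boundary open book, and this changes the diffeomorphism type of no piece. Starting from a $2$-bridge position in a $(g,k)$-trisection, we obtain $(g+3,k+1)$-trisections of the Price twists, in place of $(g+6,k+2)$-trisections. The constant $3$ cannot be lowered.
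\end{abstract}

\maketitle

\section{Introduction}

The \emph{trisections} of Gay and Kirby \cite{GK} do for closed $4$-manifolds what Heegaard splittings do for $3$-manifolds. There are versions for manifolds with boundary \cite{Castro,CGP} and for knotted surfaces \cite{MZ1,MZ2}, and together these allow one to perform surgeries on diagrams. Gay and Meier \cite{GM} did so for surgeries on spheres. Kim and Miller \cite{KM} trisected the complement of any connected surface. They then trisected the \emph{Price twist} \cite{Price}, a surgery on $\RP^2$ that includes the Gluck twist as a special case \cite{KSTY}.

In this paper we reprove the results of \cite{KM} from two observations. First, their ``boundary-stabilizations'' are ordinary stabilizations of the closed manifold, cut in half. If these are done in a suitable order, a given sector of the complement is visibly the complement of a $1$-bridge disk with some handles added (Theorem \ref{thm:complement}). Second, since the closed manifold is then already trisected, the neighborhood of $\RP^2$ needs no relative trisection of its own. We cut it out and put it back by a map preserving the three sectors (Theorem \ref{thm:price}). This dispenses with the two model trisections in \cite{KM}, their Kirby diagrams, the computation of their monodromies, and the gluing theorem. It also lowers the genus by three.

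The relative trisection and its diagram are those of \cite{KM}. Lemma \ref{lem:book} is their Lemma 5.1, and we keep their idea of proving it with a triangle group. Lemma \ref{lem:disk} is the sphere case of \cite{GM}, and stabilizing along a bridge goes back to the meridional stabilization of \cite{MZ2}. Lemma \ref{lem:reglue} imitates the familiar fact that Dehn surgery on a core of a handlebody gives a handlebody. Aranda and Moeller \cite{AM} reduce the genus in other surgeries by relaxing the definition of a relative trisection. For connected sums of a $2$-knot and an unknotted $\RP^2$, Naylor \cite{Naylor} and Isoshima \cite{Isoshima} destabilized diagrams from \cite{KM} by handle slides. Not every projective plane in $S^4$ is such a sum \cite{HKMN}.

Section \ref{sec:defs} collects definitions, and Section \ref{sec:price} recalls the Price twist. We trisect surface complements in Section \ref{sec:complement} and Price twists in Section \ref{sec:reglue}.

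\section{Trisections, relative trisections, and bridge position}\label{sec:defs}

\subsection{Definitions}
Manifolds are smooth and compact, and we round corners without comment. Throughout, $X$ is a closed, connected, oriented $4$-manifold and $\{i,j,l\}=\{1,2,3\}$.

\begin{definition}[\cite{GK}]
A \emph{$(g,k)$-trisection} of $X$ is a decomposition $X=X_1\cup X_2\cup X_3$ into three copies of $\natural_kS^1\times B^3$ such that each $H_i=X_j\cap X_l$ is a genus $g$ handlebody with boundary $\Sigma=X_1\cap X_2\cap X_3$.
\end{definition}

Let $C\subset H_i$ be a boundary-parallel arc. Thicken it to $C\times D^2\subset H_i$, and then to a tube $C\times D^2\times[-1,1]\subset X_j\cup X_l$. To \emph{stabilize along $C$} is to transfer this tube to $X_i$. The result is again a trisection \cite{GK}. The surface $\Sigma$ is tubed along $C$, and the genera of $\Sigma$ and $X_i$ go up by one.

For manifolds with boundary we need a model sector. Let $W$ be a triangle with sides $W_0,W_+,W_-$, and put $o=W_+\cap W_-$. Let $P$ be a connected oriented surface with nonempty boundary. Let $Z'$ be a $4$-dimensional $1$-handlebody with a Heegaard splitting $\partial Z'=H_+\cup H_-$. Form
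\[Z=(P\times W)\,\natural\,Z',\]
summing at an interior point of $P\times o$ and a point of the Heegaard surface. Then $\partial Z$ consists of two \emph{inner faces} $(P\times W_\pm)\natural H_\pm$ and an \emph{outer face} $(P\times W_0)\cup(\partial P\times W)$. All three meet along the \emph{binding} $\partial P\times o$. We call $Z$, with its faces, a \emph{standard sector} with \emph{page} $P$.

\begin{definition}[\cite{GK,CGP}]
A \emph{$(g,k,p,b)$-relative trisection} of a $4$-manifold $Y$ is a decomposition into three standard sectors $Y_i\cong\natural_kS^1\times B^3$, with inner faces $Y_i\cap Y_j$ and $Y_i\cap Y_l$ and outer face $Y_i\cap\partial Y$. Here $Y_1\cap Y_2\cap Y_3$ has genus $g$, and the page has genus $p$ and $b$ boundary components.
\end{definition}

The three outer faces fit together to form an open book on $\partial Y$. We will use two properties that can be read from the model.

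\begin{itemize}
\item[(S1)] A standard sector is a collar of its outer face with $1$-handles attached. Each inner face is a collar of a page with $1$-handles attached.
\item[(S2)] A point of the binding has a ball neighborhood $B$ in $\partial Z$ whose boundary is cut by the faces into three bigons. Attach an orientable $1$-handle $I\times B$ at two such points, extending each face by the product of $I$ with its bigon. Since $B\cong I\times W$, this handle is $(\text{band})\times W$. So the result is a standard sector, whose page is $P$ with a band attached.
\end{itemize}

\begin{definition}[\cite{MZ2}]
A closed connected surface $S\subset X$, orientable or not, is in \emph{efficient bridge position} if each $D_i=S\cap X_i$ is one boundary-parallel disk and each $S\cap H_i$ is a boundary-parallel tangle.
\end{definition}

Any such surface can be isotoped into efficient bridge position after the trisection is stabilized \cite{MZ2}. Each tangle then has $n+1$ arcs, where
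\[n=2-\chi(S).\]
We call the arcs of $S\cap H_i$ the \emph{edges of color $i$}. They form a trivalent graph with vertex set $S\cap\Sigma$, in which the edges of colors $j$ and $l$ make up the single cycle $\partial D_i$. A \emph{shadow diagram} records, for each $i$, the intersections with $\Sigma$ of the following disjoint disks in $H_i$: a complete set of meridian disks missing $S$, and a bridge disk for each edge. These give a cut system $\alpha_i$ and an arc, the \emph{shadow}, for each edge.

\subsection{The complement of a $1$-bridge disk}

\begin{lemma}\label{lem:disk}
Let $F$ be a Heegaard surface in the boundary of $Z\cong\natural_kS^1\times B^3$. Let $D\subset Z$ be a boundary-parallel disk whose boundary meets each side of $F$ in one boundary-parallel arc. Then $Z\setminus\nu(D)$ is a standard sector of genus $k+1$ with annular page. Its inner faces are what remains of the two sides of $F$.
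\end{lemma}

\begin{proof}
Bridge positions of a trivial knot in a $3$-manifold are standard \cite{HS}. With one bridge, this says that $\partial D$ bounds a disk in $\partial Z$ meeting $F$ in a single arc. A boundary-parallel disk in $Z$ is determined up to isotopy by its boundary \cite{MZ2}, so we may take $D$ to be a push-in of that disk. Thus $(Z,D)=(B^4,B^2)\natural Z$, where $\partial B^4$ has its genus zero splitting. Finally, $B^4\setminus\nu(B^2)=(S^1\times I)\times W$.
\end{proof}

We need \cite{HS} only to reach the Gay--Kirby model. The definition used in \cite{KM} asks just for the diffeomorphism types of the pieces and a product structure on the outer face, and those are immediate here.

\section{The Price twist}\label{sec:price}

For a surface $S\subset X$, we write $N$ for a closed tubular neighborhood and $E$ for the closure of $X\setminus N$.

\subsection{The three regluings}
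Suppose that $S\cong\RP^2$ has normal Euler number $\pm2$. Then $Q=\partial N=\partial E$ is the quotient of $S^3$ by the quaternion group $Q_8$, and $H_1(Q)=(\Z/2)^2$. The circle fiber of $Q\to S$ represents the unique nonzero class $\mu$ that dies in $H_1(N)$.

Price \cite{Price} showed that the mapping classes of $Q$ all preserve orientation, that they correspond to the six permutations of the nonzero elements of $H_1(Q)$, and that those fixing $\mu$ extend over $N$. Hence, for a diffeomorphism $\phi\colon\partial N\to\partial E$, the manifold
\[X(m)=E\cup_\phi N\]
depends only on the nonzero class $m=\phi_*\mu$. We have $X(\mu)=X$, and the other two manifolds are called $\tau_S(X)$ and $\Sigma_S(X)$ in \cite{KM}. When $X=S^4$, the first has $H_1=\Z/2$ and the second is a homotopy sphere.

\subsection{Open books on $Q$}

\begin{lemma}\label{lem:book}
Suppose that an open book on $Q$ has a pair of pants as its page. Then its binding components represent the three nonzero classes in $H_1(Q)$. Its monodromy is $t_1^{a_1}t_2^{a_2}t_3^{a_3}$, where the $t_i$ are the boundary Dehn twists and, up to order, $(a_1,a_2,a_3)=\pm(2,2,-2)$.
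\end{lemma}

\begin{proof}
Every mapping class of a pair of pants is a product of boundary twists, so
\[Q_8\cong\langle x_1,x_2,x_3\mid x_1x_2x_3=1,\ x_1^{a_1}=x_2^{a_2}=x_3^{a_3}\rangle,\]
with $x_i$ parallel to the $i$th binding component. Since $H_1(Q)=(\Z/2)^2$, the $x_i$ are its three nonzero classes and the $a_i$ are even. The triangle group of type $(|a_1|,|a_2|,|a_3|)$ is a quotient of $Q_8$. Being finite with even parameters, it has type $(2,2,r)$ and is dihedral of order $2r$, which forces $r=2$. The signs are not all equal, because $|a_1a_2+a_2a_3+a_3a_1|=|H_1(Q)|=4$.
\end{proof}

We call the binding component whose sign differs from the other two the \emph{odd} component.

\section{Relative trisections of surface complements}\label{sec:complement}

Let $S$ be in efficient bridge position in a $(g,k)$-trisection of $X$. Choose $N$ so that $N\cap X_i$ is the disk bundle over $D_i$. Then $H_i\cap\partial E$ consists of $n+1$ annuli. A page must be connected, so the trisection restricts to a relative trisection of $E$ only when $S$ is a sphere. We therefore stabilize before restricting.

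\subsection{Trisecting the complement}
\begin{itemize}
\item Choose any one edge $e_i$ of each color. Call the other $3n$ edges \emph{marked}.
\item Over each marked edge $e$, choose any section $C_e$ of the circle bundle $\partial E\to S$, with all endpoints distinct. These arcs are parallel to their edges, so they are boundary-parallel.
\item Stabilize along all the $C_e$. Use thin disjoint tubes $T_e$ that are cut in half by $\partial E$, so that $T_e\cap E=C_e\times D^2_+\times[-1,1]$ for a half disk $D^2_+$.
\end{itemize}
We obtain a $(g+3n,k+n)$-trisection of $X$, whose pieces we denote by $\wh X_i$, $\wh H_i$ and $\wh\Sigma$. The surface $\wh\Sigma\cap N$ has a fiber disk for each vertex and a band (half of a tube) for each marked edge. The surface $\Sigma'=\wh\Sigma\cap E$ is $\Sigma$ with a hole at each vertex and a band for each marked edge.

\begin{theorem}\label{thm:complement}
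The pieces $\wh X_i\cap E$ form a $(g+2n+p,\ k+n+1,\ p,\ b)$-relative trisection of $E$, where $2p+b=n+2$.
\end{theorem}

\begin{proof}
By symmetry it suffices to consider $\wh X_1\cap E$. The tubes are disjoint, so we may stabilize in any order.

\emph{Colors $2$ and $3$.} These stabilizations remove from $X_1$ collars of some balls in $\partial X_1$. They do not change the pair $(X_1,N\cap X_1)$ up to diffeomorphism. Their only effect is to replace $\Sigma\subset\partial X_1$ by the Heegaard surface $F$ obtained by tubing along the arcs. We claim that $\partial D_1$ is isotopic, inside the solid torus $V=N\cap\partial X_1$, to a $1$-bridge knot with respect to $F$.

Deleting $e_2$ and $e_3$ from the cycle $\partial D_1$ leaves two paths, possibly single vertices. So $F\cap V$ consists of two disks, one along each path. Since the colors alternate, each path has an odd number of vertices. Each disk therefore meets the core $\partial D_1$ an odd number of times, and so is a meridian disk of $V$. Isotope $D_1$ inside $N$ so that its boundary is a core meeting each of the two disks once.

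Take a bridge disk for $e_2$ that misses the tubes. Its part outside $V$ meets $\partial V$ in an arc joining the two meridian disks. It thus extends into $V$ to a bridge disk for one of the two arcs of the new core. The edge $e_3$ does the same for the other arc, which proves the claim. By Lemma \ref{lem:disk}, the first sector now meets $E$ in a standard sector of genus $k+1$ with annular page.

\emph{Color $1$.} Each of these $n$ stabilizations adds to that sector the handle $C_e\times(D^2_+\times[-1,1])$, with feet at the binding. The boundary of the ball $D^2_+\times[-1,1]$ consists of three bigons. The flat side lies in $\partial E$, and the two halves of the remaining disk lie in $\wh H_2$ and $\wh H_3$. This is the handle of (S2).

Hence $\wh X_1\cap E$ is a standard sector of genus $k+1+n$, whose page is an annulus with $n$ bands. This gives $2p+b=n+2$. The genus of $\Sigma'$ follows from $\chi(\Sigma')=(2-2g)-(2n+2)-3n$.
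\end{proof}

Inside $E$, stabilizing along $C_e$ is the boundary-stabilization of \cite[Definition 4.1]{KM}. So Theorem \ref{thm:complement} contains \cite[Proposition 4.3]{KM}, for every choice of arcs allowed there.

\subsection{The diagram}
Given a shadow diagram, let $C_e$ be the arc in which the bridge disk of $e$ crosses $\partial E$. The band of $e$ in $\Sigma'$ then has its feet at the ends of the shadow of $e$. The \emph{curves of color $i$} on $\Sigma'$ are the following:
\begin{itemize}
\item the cut system $\alpha_i$;
\item for each marked edge of color $i$, its shadow together with the core of its band;
\item for each marked edge of color $i$, a curve surrounding its shadow and the two holes at its ends.
\end{itemize}

\begin{proposition}\label{prop:diagram}
These three families of curves form a diagram of the relative trisection in Theorem \ref{thm:complement}.
\end{proposition}

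\begin{proof}
The curves of color $i$ are disjoint and bound disks in $\wh H_i\cap E$. In the order listed, the disks are the original meridian disks, what remains of the bridge disks, and the frontiers of neighborhoods of the bridge disks. There are $g+2n$ curves, which is the genus of $\Sigma'$ minus that of the page. So it is enough to see that their complement is connected. Without the bands of the other two colors, the complement has one component for each edge of color $i$. The bands of color $j$ join these components, since $\partial D_l$ remains connected when $e_j$ is deleted.
\end{proof}

Giving $C_e$ a full turn around $e$ amounts to spinning one end of its bridge disk. In the diagram, the shadow of $e$ changes by a Dehn twist about the hole at that end.

\section{Regluing the neighborhood of $\RP^2$}\label{sec:reglue}

\subsection{Trisecting the Price twists}
We keep the notation of Section \ref{sec:complement}.

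\begin{lemma}\label{lem:reglue}
Let $\phi$ be an orientation-preserving diffeomorphism of $\partial E$ that preserves each $\wh X_i\cap\partial E$. Then the pieces $(\wh X_i\cap E)\cup_\phi(\wh X_i\cap N)$ form a $(g+3n,k+n)$-trisection of $E\cup_\phi N$.
\end{lemma}

\begin{proof}
By (S1), the $i$th piece is $\wh X_i\cap N$ with a fixed number of orientable $1$-handles attached along a connected part of its boundary. Its diffeomorphism type is therefore independent of $\phi$, and $\phi=\mathrm{id}$ gives $\wh X_i$. The same argument shows that the double intersections are diffeomorphic to the $\wh H_i$. The triple intersection is their common boundary.
\end{proof}

\begin{theorem}\label{thm:price}
Let $S\cong\RP^2$ have normal Euler number $\pm2$ and be in efficient bridge position in a $(g,k)$-trisection of $X$. Then each of $X$, $\tau_S(X)$ and $\Sigma_S(X)$ has a $(g+3,k+1)$-trisection that restricts to a $(g+2,k+2,0,3)$-relative trisection of $E$.
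\end{theorem}

\begin{proof}
Here $n=1$, and the edges form a complete graph on four vertices. Let $e_1,e_2,e_3$ be the edges at one vertex $z$, so that the marked edges form a triangle $\Gamma$. Then $\wh\Sigma\cap N$ consists of the fiber disk over $z$ and an annulus along $\Gamma$. Thus $b=3$ and $p=0$, and Theorem \ref{thm:complement} proves the statement for $X$. One binding component $L_1$ is the fiber over $z$, and $[L_1]=\mu$. The other two, $L_2$ and $L_3$, each run once over every edge of $\Gamma$.

\emph{The first twist.} Push $L_1$ into a page and kill the resulting class in $H_1(Q\setminus L_1)$. Computing from the open book, the quotient is $\Z/(a_2+a_3)$. On the other hand, the push-off is a nearby fiber, so the quotient is $H_1(S\setminus z)=\Z$. Hence $a_2=-a_3$, and $L_1$ is not odd.

By Lemma \ref{lem:book}, we may number the components so that $a_1=a_2$. The half-turn of the pair of pants that exchanges $L_1$ and $L_2$ then commutes with the monodromy. Applied to every page, it gives an orientation-preserving diffeomorphism $\phi$ of $Q$ with $\phi_*\mu=[L_2]$. Put $m=[L_2]$, and note that $m\neq\mu$. Lemma \ref{lem:reglue} trisects $X(m)$.

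\emph{The second twist.} We define an automorphism $\psi$ of the bundle $N\to S$ that rotates each fiber. Over $\Gamma$, it makes one full turn along a single edge and is the identity elsewhere. The complement of $\Gamma$ in $S$ is an open disk whose boundary runs twice around $\Gamma$ in the same direction. Since $X$ is orientable, going once around $\Gamma$ reverses the orientation of the fiber. The two full turns on the boundary of the disk therefore cancel, and $\psi$ extends over $S$. We have $\psi_*\mu=\mu$ and $\psi_*m=m+\mu$.

Now stabilize along the arcs $\psi(C_e)$ instead of the $C_e$. As $\psi$ preserves each $N\cap X_i$, the new open book is the image of the old one under $\psi$. Its pages are preserved by $\psi\phi\psi^{-1}$, which sends $\mu$ to $m+\mu$. Lemma \ref{lem:reglue} trisects $X(m+\mu)$. Since $\mu$, $m$ and $m+\mu$ are the three nonzero classes, we are done.
\end{proof}

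\subsection{The diagrams}
The diagrams of these trisections can be found by linear algebra. Begin with the diagram of Proposition \ref{prop:diagram}, with $e_1,e_2,e_3$ meeting at $z$.
\begin{itemize}
\item Cap one of $L_2,L_3$ with a disk. Join the other to $L_1$ by an annulus, with core $c$.
\item To the curves of color $i$, add a disjoint curve $\delta_i$ that crosses the annulus once.
\item Twist the individual $\delta_i$ about $c$ until every pair of colors is a Heegaard diagram with first Betti number $k+1$.
\end{itemize}

\begin{proposition}
The last step is possible exactly when the capped component $L$ is not odd. The result is then a trisection diagram of $X([L])$. To obtain the other twist, first change the shadow of one marked edge by a Dehn twist about the hole at one of its ends.
\end{proposition}

\begin{proof}
Surgering along the original curves of color $i$ gives a torus, the union of the annulus and a capped page. In this torus $\delta_i$ is unique up to twisting about $c$. The outer face between two colors identifies their tori. By the model of a standard sector, the Heegaard diagram of these two colors is equivalent to the sum of a diagram of $\#_kS^1\times S^2$ and the genus one diagram $(\delta_i,\delta_j)$. So its first Betti number is $k+1$ exactly when $\delta_i$ and $\delta_j$ are parallel in the torus.

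Thus $\delta_1$ determines $\delta_2$ and $\delta_3$. The remaining condition holds exactly when the monodromy of the capped page is trivial, that is, when $L$ is not odd. The solution is then unique up to twisting all three curves alike, which is a diffeomorphism of the diagram.

The trisection of Theorem \ref{thm:price} supplies such a solution. Indeed, half of the meridian disk of a tube of another color is a disk in $\wh H_i\cap N$ that crosses the annulus once. After regluing, it extends through the collar in (S1) to a meridian disk whose boundary serves as $\delta_i$. The last assertion describes the passage from $C_e$ to $\psi(C_e)$.
\end{proof}

\subsection{Starting from an arbitrary trisection of the complement}
Corollary 5.3 of \cite{KM} is phrased for any relative trisection of $E$ whose page is a pair of pants. That form follows as well.

\begin{corollary}
Let $T$ be a $(g',k',0,3)$-relative trisection of $E$. Gluing $T$ to one of two fixed $(2,2,0,3)$-relative trisections of $N$ gives a $(g'+4,k')$-trisection of each of $X$, $\tau_S(X)$ and $\Sigma_S(X)$.
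\end{corollary}

\begin{proof}
The manifold $N$ is the exterior of an unknotted $\RP^2\subset S^4$ \cite{Lawson}, and this plane has an efficient bridge position in the $(0,0)$-trisection \cite{MZ1}. The two choices of arcs in the proof of Theorem \ref{thm:price} give two $(2,2,0,3)$-relative trisections of $N$. Their odd components represent the two nonzero classes other than the meridian of the unknotted plane. That meridian survives in $H_1(N)$ and $\mu$ does not, so $\mu$ is odd for exactly one of the two trisections.

Given a nonzero class $m$, choose the one in which $\mu$ is odd if and only if $m$ is odd for $T$. By Lemma \ref{lem:book}, some diffeomorphism $\partial N\to\partial E$ matches the open books and takes $\mu$ to $m$. It has the correct effect on orientations by Price's theorem. Relative trisections glued along matching open books form a trisection \cite{Castro,CO}, here with parameters $(g'+2+2,\ k'+2-2)$.
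\end{proof}

\subsection{Example}\label{sec:example}
Let $S\subset S^4$ be an unknotted $\RP^2$, so that we may take $(g,k)=(0,0)$. Theorem \ref{thm:price} gives $(3,1)$-trisections of both twists, where \cite{KM} gives $(6,2)$-trisections.

For $\tau_S(S^4)$, genus three is minimal. The fundamental group of each sector surjects onto that of the manifold, which is nontrivial. So in any trisection, balanced or not, the sectors have genera $k_i\geq1$. The Euler characteristic is $2$, so the genus of the trisection is $k_1+k_2+k_3\geq3$. Hence the bound $g+3$ in Theorem \ref{thm:price} cannot be improved in general.

\section{Further questions}

The obstruction in Section \ref{sec:example} comes from the fundamental group, so it says nothing about the homotopy spheres $\Sigma_S(S^4)$.

\begin{question}
If $S\cong\RP^2$ is in efficient bridge position in a genus $g$ trisection of $S^4$, does $\Sigma_S(S^4)$ always have a trisection of genus less than $g+3$?
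\end{question}

The parameters in \cite{KM} exceed those of Theorem \ref{thm:price} by exactly one stabilization of each sector.

\begin{question}
Are the trisections of \cite{KM} always stabilizations of those in Theorem \ref{thm:price}?
\end{question}

Up to diffeomorphism, the answer is yes for the trivial regluing of the connected sum of a $2$-knot and an unknotted $\RP^2$ \cite{Isoshima}.

\end{document}
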